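\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\T}{\mathsf T}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}

\title{ETF-amicable pairs of almost every even order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glazyrin recently showed that an ETF-amicable pair of order $N$ multiplies an equiangular tight frame with signature parameter $k$ into a frame of redundancy two with $N$ times as many vectors. He constructed pairs with $k=0$ for special orders, and pairs with $0<|k|\leq 4/3$ for $N\leq 6$. We prove that pairs with $k=0$ exist for almost every even $N$. We also prove that for every sufficiently large $N$ divisible by 8 they exist for all $|k|\leq 2-4/N$. No pair exists if $N$ is odd or $|k|>2-2/N$. The proofs combine an explicit Kronecker construction with a probabilistic construction of unimodular functions on abelian groups.
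\end{abstract}

\maketitle

\section{Introduction}

Among any $M>r$ unit vectors in $\mathbb C^r$ there are two whose inner product has modulus at least $\alpha=\sqrt{(M-r)/(r(M-1))}$ \cite{W74}. If no inner product exceeds $\alpha$ in modulus, the vectors form an $r\times M$ \textit{equiangular tight frame} (ETF), and the lines they span are optimally packed. The Gram matrix of an ETF is $I+\alpha S$, where $S$ is its \textit{signature matrix}. By \cite{HP04}, signature matrices are exactly the Hermitian matrices with zero diagonal and unimodular off-diagonal entries that satisfy
\begin{equation}\label{eq:sig}
S^2=kS+(M-1)I,\qquad k=(M-2r)\sqrt{\frac{M-1}{r(M-r)}}.
\end{equation}
For $M=2r$ we have $k=0$, and $S$ is called a \textit{Hermitian conference matrix}. Fallon and Iverson \cite{FI} conjectured that $d\times 2d$ ETFs exist for every $d$, and Iverson, Jasper, and Mixon \cite{IJM} confirmed this for $d\leq 165$.

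This paper concerns the multiplication theorem of Glazyrin \cite{G}. We call $(X,Y)$ an \textit{$(N,k)$-pair} if $X$ is a Hermitian matrix of order $N$ with unimodular entries and $X^2=NI$, $Y$ is a Hermitian conference matrix of order $N$, and
\begin{equation}\label{eq:amic}
XY+YX=-kNI.
\end{equation}
These are the \textit{ETF-amicable pairs} of \cite{G} with $c=0$. It is shown there that all other ETF-amicable pairs come from Hadamard matrices with constant diagonal.

\begin{prop}\cite[Theorem 1]{G}\label{prop:mult}
If $(X,Y)$ is an $(N,k)$-pair and $S$ is a signature matrix of order $M$ with parameter $k$, then $S\otimes X+I\otimes Y$ is a Hermitian conference matrix of order $MN$.
\end{prop}

The reach of this theorem depends on the supply of pairs. For $k=0$, pairs are obtained in \cite{G} from real amicable Hadamard matrices and from symmetric Paley matrices. For $N\equiv2\pmod 4$ this gives only $N=2$ and $N=q+1$ with $q$ a prime power. For $k\neq0$, the examples in \cite{G} have $N=2$, $|k|\leq1$ or $N=6$, $|k|\leq 4/3$, and families of other orders are asked for. We show that almost every even number is a multiplier and find the asymptotically optimal range of $k$.

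\begin{theorem}\label{thm:orders}
Let $d$ be sufficiently large and have a divisor $m$ with
\begin{equation}\label{eq:m}
\exp\big((\log\log d)^3\big)\leq m\leq d^{1/3}.
\end{equation}
Then there is a $(2d,0)$-pair, and there is a $(4d,k)$-pair for every $|k|\leq 1$. In particular, $(N,0)$-pairs exist for all but $O\big(x(\log\log x)^3/\log x\big)$ even numbers $N\leq x$.
\end{theorem}

\begin{theorem}\label{thm:range}
If $N$ is a sufficiently large multiple of $8$, then there is an $(N,k)$-pair for every $|k|\leq 2-4/N$. Conversely, if an $(N,k)$-pair with $N\geq2$ exists, then $N$ is even and $|k|\leq 2-2/N$.
\end{theorem}

In (\ref{eq:sig}), the inequality $|k|<2$ is equivalent to $(M-2r)^2<M$. This determines the frames that can be multiplied.

\begin{cor}
Proposition \ref{prop:mult} applies to an $r\times M$ ETF for some $N\geq 2$ if and only if $|M-2r|<\sqrt M$. In that case it applies for every sufficiently large $N$ divisible by $8$.
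\end{cor}

Section \ref{sect:hadamard} contains the necessary conditions and a basic construction of pairs. Section \ref{sect:kronecker} gives explicit one-parameter families. In Section \ref{sect:group} we reduce both theorems to a system of equations on an abelian group, and in Section \ref{sect:solve} we solve it. Section \ref{sect:discuss} describes what remains open.

\section{Hadamard and conference matrices}\label{sect:hadamard}

A Hermitian conference matrix of order $N\geq2$ has trace zero and eigenvalues $\pm\sqrt{N-1}$, so $N$ is even. A diagonal entry of $XY+YX$ is a sum of $2(N-1)$ unimodular numbers, so (\ref{eq:amic}) gives $|k|\leq2-2/N$. This is the second statement of Theorem \ref{thm:range}. The sign of $k$ is immaterial, since $X$ can be replaced by $-X$.

We write $\{P,Q\}=PQ+QP$ and use the matrices
\[
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\Omega_t=\begin{pmatrix}0&e^{-it}\\e^{it}&0\end{pmatrix},\qquad
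\{Z,\Omega_t\}=0,\qquad \{\Omega_s,\Omega_t\}=2\cos(s-t)I.
\]
The next lemma is an instance of the construction by a monomial involution in \cite[Remark 2]{G}.

\begin{lem}\label{lem:AB}
Let $A$ and $B$ be commuting Hermitian matrices of order $d$ with $A^2+B^2=(2d-1)I$. Suppose that $A$ has zero diagonal and that all other entries of $A$ and $B$ are unimodular. Then
\[
X=B\otimes Z-A\otimes\Omega_0+I\otimes\Omega_{\pi/2},\qquad Y=A\otimes Z+B\otimes\Omega_0
\]
form a $(2d,0)$-pair.
\end{lem}

\begin{proof}
Both matrices are Hermitian, and their entries have the required moduli. The involutions $Z,\Omega_0,\Omega_{\pi/2}$ anticommute. Hence $Y^2=(A^2+B^2)\otimes I$, $X^2=Y^2+I$, and $\{X,Y\}=2(AB-BA)\otimes I=0$.
\end{proof}

\section{Kronecker construction}\label{sect:kronecker}

The following theorem is explicit and has no restriction on the size.

\begin{theorem}\label{thm:four}
If there is a Hermitian conference matrix of order $n$, then there is a $(4n,k)$-pair for every $|k|\leq2-1/n$.
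\end{theorem}

\begin{proof}
Let $C$ be the given matrix. Consider the following switchings of its Fallon--Iverson double \cite{FI}:
\[
C_t=C\otimes(Z+\Omega_t)+I\otimes\Omega_{t+\pi/2}.
\]
Each $C_t$ is a Hermitian conference matrix of order $2n$. Since $\{Z+\Omega_t,\Omega_{\pi/2}\}+\{\Omega_{t+\pi/2},Z+\Omega_0\}=0$, the terms of $\{C_t,C_0\}$ that are linear in $C$ cancel, and
\[
\{C_t,C_0\}=2(n-1)(1+\cos t)I+2\cos t\,I=2(n-1+n\cos t)I.
\]
Put
\[
X=C_t\otimes(Z+\Omega_0)+I\otimes(Z-\Omega_0),\qquad Y=C_0\otimes(Z+\Omega_0)+I\otimes\Omega_{\pi/2}.
\]
The entries have the required moduli, and $Z+\Omega_0$, $Z-\Omega_0$, $\Omega_{\pi/2}$ anticommute. Therefore $X^2=4nI$, $Y^2=(4n-1)I$, and $\{X,Y\}=4n(1+\cos t-1/n)I$. Varying $t$ and the sign of $X$ gives every $|k|\leq2-1/n$.
\end{proof}

Thus the amicability hypothesis can be removed from Proposition \ref{prop:mult} at the cost of a factor of four.

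\begin{cor}
A $d\times2d$ ETF and an ETF of $M$ vectors with $|k|\leq2-1/(2d)$ yield a $4dM\times8dM$ ETF.
\end{cor}

We also need a version of the classical product of amicable Hadamard matrices (see \cite{SY}).

\begin{lem}\label{lem:two}
If there is an $(N,0)$-pair, then there is a $(2N,k)$-pair for every $|k|\leq1$.
\end{lem}

\begin{proof}
Given $(X,Y)$, take the Hermitian Hadamard matrix $(Z+\Omega_t)\otimes X$ and the Hermitian conference matrix $\Omega_0\otimes X+I\otimes Y$. Their anticommutator is $2N\cos t\,I$.
\end{proof}

\section{Group construction}\label{sect:group}

For a function $f$ on an abelian group of order $d$, let $\hat f$ be its unitary Fourier transform and let $C_f=(f(x-y))_{x,y}$. We look for functions $f,g$ with
\begin{equation}\label{eq:fg}
f(0)=0,\qquad |f(x)|=1\ \ (x\neq0),\qquad |g(x)|=1,\qquad |\hat f(\xi)|^2+|\hat g(\xi)|^2=2-1/d
\end{equation}
in two cases.

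\smallskip
\noindent\textit{Case I.} The group is $\mathbb Z_d$, and $f(-x)=\overline{f(x)}$.

\noindent\textit{Case II.} The group is $\mathbb Z_{d/m}\times\mathbb Z_m$, where $m$ satisfies (\ref{eq:m}). With $\tilde x=(x_1,-x_2)$, we require
\[
f(-x)=\overline{f(x)},\qquad f(\tilde x)=f(x),\qquad g(-\tilde x)=\overline{g(x)}.
\]

Case I is the system for 2-circulant ETFs studied in \cite{IJM}, where it is observed to be underdetermined. It has about three unknown phases for every two equations. Asking $C_g$ to be Hermitian, as Lemma \ref{lem:AB} suggests, would use up this surplus. Case II keeps the surplus by making $B$ back-circulant in one coordinate only.

\begin{theorem}\label{thm:fg}
In both cases, (\ref{eq:fg}) has a solution for all sufficiently large $d$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:orders} and \ref{thm:range}]
In Case II, let $P$ be the permutation matrix of $x\mapsto\tilde x$, and put $A=C_f$, $B=C_gP$. The symmetries say that $A$ and $B$ are Hermitian and that $A$ commutes with $P$. So $AB=BA$, and $A^2+B^2=C_fC_f^*+C_gC_g^*=(2d-1)I$. Lemmas \ref{lem:AB} and \ref{lem:two} give the pairs in Theorem \ref{thm:orders}. If $\sqrt x\leq d\leq x$, then any prime factor of $d$ between $y=\exp((\log\log x)^3)$ and $x^{1/6}$ satisfies (\ref{eq:m}). By the upper bound sieve \cite[Theorem 2.2]{HR} and Mertens' theorem, only $O(x\log y/\log x)$ integers $d\leq x$ have no such factor.

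In Case I, the matrix $\begin{pmatrix}C_f&C_g\\C_g^*&-C_f\end{pmatrix}$ is a Hermitian conference matrix of order $2d$. Theorem \ref{thm:four} then gives the pairs of order $N=8d$ in Theorem \ref{thm:range}.
\end{proof}

\subsection{A common form of the two cases}

From now on $C$ and $c$ denote positive absolute constants, $d$ is large, and
\[
L=\log d,\qquad D=\lceil(\log\log d)^{5/4}\rceil.
\]
A quantity is \textit{small} if it is $O(e^{-cD})$, and \textit{negligible} if it is $O(\exp(-c(\log\log d)^3))$. Negligible quantities are small. Both classes are closed under square roots. A small quantity stays small when multiplied by $L^C$, and a negligible one stays negligible when multiplied by $L^{CD}$.

Let $\HH=\HH_f\oplus\HH_g$ be the real vector space of pairs $(f,g)$ with the given symmetries. Its squared norm is $\sum_x(|f(x)|^2+|g(x)|^2)$ in Case I and half of this sum in Case II. We call $\HH_f,\HH_g$ the \textit{sectors}. A \textit{sector scalar} $s=(s_f,s_g)$ is an operator acting on them by the real numbers $s_f$ and $s_g$. For an operator $T$, we write $\|T\|$ for the operator norm, $\|T\|_2=d^{-1/2}\|T\|_{\HS}$, and $\tau(T)=d^{-1}\tr T$.

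The space $\HH$ has two orthogonal decompositions $\BB_1,\BB_2$ into \textit{blocks}. A block of type 1, or \textit{time block}, consists of the functions in one sector that are supported on one orbit of the symmetries of that sector. A block of type 2, or \textit{frequency block}, consists of the pairs whose transforms are supported on $\{\xi\}$ in Case I and on $\{\xi,\tilde\xi\}$ in Case II. Note that $\hat f$ is real, and that $\hat f(\tilde\xi)=\hat f(\xi)$, $\hat g(\tilde\xi)=\overline{\hat g(\xi)}$ in Case II. Let $P_b$ be the projection onto a block $b$, and let $v_b=P_bv$. Then (\ref{eq:fg}) takes the form
\begin{equation}\label{eq:system}
|z_b|=r_b\quad(b\in\BB_1\cup\BB_2),\qquad\text{where}\quad\sum_{b\in\BB_1}r_b^2=\sum_{b\in\BB_2}r_b^2.
\end{equation}
All radii $r_b$ are at most $\sqrt2$, and the blocks are as follows.
\begin{itemize}
\item There are three kinds of \textit{regular} blocks, with between $cd$ and $Cd$ blocks of each kind: time planes in $\HH_f$ with $r_b^2=2$, time planes in $\HH_g$ with $r_b^2=1$, and frequency blocks $\mathbb R\oplus\mathbb C\subset\HH_f\oplus\HH_g$ with $r_b^2=2-1/d$.
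\item In Case II there are $O(d/m)$ \textit{irregular} blocks. They are planes with $r_b\geq1/2$, and they come from $f$ at points with $2x_1\neq0$, $2x_2=0$, and from frequencies with $2\xi_2=0$.
\item There are $O(d^{1/3})$ \textit{frozen} blocks. They are time blocks of dimension one, and they come from $f$ at $2x=0$ in Case I and from $f,g$ at $2x_1=0$ in Case II.
\end{itemize}
The non-regular blocks are a negligible fraction of all blocks. Let $\MM_i$ be the set of non-frozen blocks of type $i$, and let $\MM=\MM_1\cup\MM_2$. Since the entries of the Fourier matrix have modulus $d^{-1/2}$,
\begin{equation}\label{eq:incoh}
\|P_aP_b\|\leq Cd^{-1/2}\qquad(a\in\BB_1,\ b\in\BB_2).
\end{equation}

An operator has \textit{type $i$} if it is block diagonal with respect to $\BB_i$. We call a symmetric contraction of type 1 \textit{balanced} if it vanishes on non-regular blocks and has trace zero on each sector.

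\begin{lem}\label{lem:mix}
If $B$ is balanced and $Z$ is a contraction of type 2, then $\tau(BZ)$ is negligible.
\end{lem}

\begin{proof}
On each sector $B$ acts by $h\mapsto\beta h+\beta'\bar h$, where $|\beta|,|\beta'|\leq1$ and $\sum_x\beta(x)=0$. The functions $u=d^{-1/2}\hat\beta$ and $u'=d^{-1/2}\hat\beta'$ have $\ell_2$ norm at most 1, and $u(0)=0$. In Case II, the diagonal block of $B$ at $\{\xi,\tilde\xi\}$ has norm at most $C(|u(\xi-\tilde\xi)|+|u'(2\xi)|+|u'(\xi+\tilde\xi)|)$ on this sector. The three homomorphisms that appear here have kernels of size $O(d/m)$. Hence $\|\sum_{b\in\BB_2}P_bBP_b\|_2^2\leq C/m$. In Case I only $u'(2\xi)$ appears, and the bound is $C/d$.
\end{proof}

\section{Solving the system}\label{sect:solve}

We now prove Theorem \ref{thm:fg}. One vector diffuses on the time constraints and another on the frequency constraints, and their noises are coupled so that the vectors stay close. This gives an approximate solution, which a variational argument corrects to an exact one.

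Diffusions with adapted covariance have been used in discrepancy theory \cite{LM} and in spin glass optimization \cite{Mo}; see \cite{MS} for underdetermined random systems. Our coupling is modeled on linearized message passing \cite{DB}. Lemma \ref{lem:word} is an analogue, for dependent phases, of the asymptotic freeness results in \cite{AF}.

\subsection{The diffusion}

Identify each regular time block with $\mathbb C$. Give it an angle $\alpha_b\in\mathbb R/\sqrt2\pi r_b\mathbb Z$ and the unit vectors $n_b=\exp(i\sqrt2\alpha_b/r_b)$, $t_b=in_b$. Give each regular frequency block two angles $\theta_b,\phi_b\in\mathbb R/2\pi\mathbb Z$ and the orthonormal basis
\[
n_b=(\cos\theta_b,\ e^{i\phi_b}\sin\theta_b),\qquad t_b=(-\sin\theta_b,\ e^{i\phi_b}\cos\theta_b),\qquad t_b'=(0,\ ie^{i\phi_b}).
\]
Let $\vartheta$ be the vector of all angles, and let $\vartheta_b$ be its part belonging to $b$. Put $y_1=\sum r_bn_b$ and $y_2=\sqrt2\sum n_b$, where the sums run over the regular blocks of type 1 and of type 2, respectively. Define
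\[
V_i=\partial y_i/\partial\vartheta,\qquad K_i=V_iV_i^\T-I,\qquad U=K_2K_1.
\]
The operator $K_i$ is a symmetric contraction of type $i$, equal to $-I$ on non-regular blocks. On regular time blocks $K_1=2t_bt_b^\T-I$. Thus $K_1^2=I$, and $K_1$ commutes with sector scalars. On a regular frequency block, $K_2$ has eigenvalues $-1,1,-\cos2\theta_b$ on $n_b,t_b,t_b'$. With $u=(\cos\phi_b,\sin\phi_b)^\T$, its matrix there is
\[
\begin{pmatrix}-\cos2\theta_b&-\sin2\theta_b\,u^\T\\-\sin2\theta_b\,u&\cos2\theta_b\,(2uu^\T-I)\end{pmatrix}.
\]
On regular blocks, $K_1$ and $K_2$ have mean zero over the angles. For a sector scalar $s$, the mean of $K_2sK_2$ is the sector scalar
\begin{equation}\label{eq:Phi}
\Phi(s)=\Big(\frac{s_f}2+\frac{s_g}2,\ \frac{s_f}4+\frac{s_g}2\Big).
\end{equation}
The spectral radius of $\Phi$ is $1/2+1/\sqrt8<1$. This is the quantitative form of the surplus of unknowns.

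Let $e_b$ be standard basis vectors indexed by the regular frequency blocks, and define $Ee_b=\sin2\theta_b\,t_b'$. Then $EE^\T=I-K_2^2=I-UU^\T$. Put
\[
G=\sum_{j=0}^{D-1}U^jE,\qquad\sigma=\frac1{\sqrt2}(I+K_1)G,\qquad\Sigma=\sigma\sigma^\T,
\]
so that $\|\Sigma\|\leq2D^2$. Let $R$ be the matrix whose rows, indexed by $\alpha_b$, $\theta_b$, $\phi_b$, are respectively
\[
t_b^\T G,\qquad t_b^\T K_1G,\qquad\sin\theta_b\,(t_b')^\T K_1G+\cos\theta_b\,e_b^\T.
\]
Since $UG+E=G+U^DE$, we have
\begin{equation}\label{eq:VR}
V_1R=\sigma,\qquad V_2R=\frac1{\sqrt2}\big((I+K_2)K_1G+E\big)=\sigma+\frac1{\sqrt2}U^DE.
\end{equation}
Let $\Lambda$ be the block diagonal part of $RR^\T$, with one block for each $\vartheta_b$. With independent standard Brownian motions $\mathbf w,\mathbf w'$, consider the It\^o equation
\begin{equation}\label{eq:sde}
d\vartheta=2(I+\Lambda)^{-1}R\,d\mathbf w+(I-\Lambda)(I+\Lambda)^{-1}d\mathbf w'.
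\end{equation}
Its coefficients are smooth on a compact torus, so it has a stationary solution defined for all real times. We fix one. Random quantities are evaluated at time 0 unless they stand under an integral.

The covariance matrix $\Xi$ of (\ref{eq:sde}) satisfies $\|\Xi\|\leq CD^2$. Its diagonal blocks are identity matrices, because $4\Lambda+(I-\Lambda)^2=(I+\Lambda)^2$. So each $\vartheta_b$ is a standard Brownian motion and is uniformly distributed. With the sector scalar $\Gamma=(1/2,1)$, It\^o's formula gives
\begin{equation}\label{eq:dy}
dy_i=V_i\,d\vartheta-\Gamma y_i\,dt\qquad(i=1,2).
\end{equation}

We use two standard estimates. Let $\psi$ be a continuous real vector martingale with covariance rate at most $\lambda I$, and let $M=\int\sum_x\FF_x\,d\psi_x$. If $M$ takes values in $\mathbb C^n$, or in the matrices of size at most $n$, then respectively
\begin{align}
\E\max_j|M_j|^2&\leq C\lambda\log(2n)\int\E\max_j\sum_x|\FF_{x,j}|^2\,dt,\label{eq:M1}\\
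\E\|M\|^2&\leq C\lambda\log(2n)\int\E\sum_x\|\FF_x\|^2\,dt.\label{eq:M2}
\end{align}
Both follow from It\^o's formula for the squared $\ell_p$ or Schatten norm with an even $p$ of order $\log(2n)$. Convexity allows us to replace the covariance by $\lambda I$. The second derivative is then bounded by H\"older's inequality in the first case, and in the second by the inequality
\begin{equation}\label{eq:smooth}
\tfrac12\big(\|P+Q\|_p^2+\|P-Q\|_p^2\big)\leq\|P\|_p^2+(p-1)\|Q\|_p^2,
\end{equation}
which holds for $\ell_p$ and Schatten norms with $p\geq2$ \cite{BCL}.

\subsection{Alternating words}

A \textit{letter} of type $i$ is an operator of type $i$ and norm at most $C$ whose restriction to each regular block $b$ is a trigonometric polynomial in $\vartheta_b$ of bounded degree and mean zero. Examples are $K_i$, $K_is$, and $K_2sK_2-\Phi(s)$, for a sector scalar $s$ of norm at most 1. A letter is \textit{pure} if it equals $\sum_be^{i\psi_b}J_b^0$. Here $b$ runs over the regular blocks of one kind, $J^0_b$ is a constant contraction of the complexified block, and $\psi_b=\langle\kappa,\vartheta_b\rangle$ for a fixed $\kappa$ with $1\leq|\kappa|\leq C$.

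A \textit{word} is a product $W=J_1\cdots J_\ell$ of letters of alternating types. All our words have length $O(D)$. We use the notation $W_{<j}$, $W_{\geq j}$, $W_{(j,k)}$ and so on for subwords. Up to an error negligible in $\|\cdot\|_2$, which comes from the non-regular blocks, a word is a linear combination of words in pure letters whose coefficients have total modulus $C^{O(D)}$.

A \textit{framed word} $(i,W,i')$ is a possibly empty word such that the sequence of types $i,J_1,\dots,J_\ell,i'$ alternates. We regard it as a block matrix with rows in $\BB_i$ and columns in $\BB_{i'}$. For a block matrix $T$, let $\|T\|_{\max}$ be the largest norm of a block, and let
\[
\|T\|_\#=\inf_{T=T'+T''}\big(\|T'\|_{\max}+\|T''\|_2\big).
\]

\begin{lem}\label{lem:word}
A framed word in $\ell$ pure letters satisfies $\E\|W\|_\#^2\leq L^{C(\ell+1)}/d$.
\end{lem}

\begin{proof}
For $\ell=0$ this is (\ref{eq:incoh}). Let $\ell\geq1$, and let $\psi^j$ be the operator acting on each block $b$ by the phase $\psi_b$ of $J_j$. By It\^o's formula and stationarity, for some $\gamma\geq1/2$,
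\begin{equation}\label{eq:ito}
W=\int_{-\infty}^0e^{\gamma t}\Big(i\sum_jW_{<j}J_j\,d\psi^j\,W_{>j}-\sum_{j<k}W_{\leq j}\big(\Xi^{jk}\circ W_{(j,k)}\big)W_{\geq k}\,dt\Big).
\end{equation}
Here $\Xi^{jk}_{ab}\,dt=d\psi^j_a\,d\psi^k_b$, and $\circ$ multiplies the block $(a,b)$ by $\Xi^{jk}_{ab}$. The entries of $\Xi^{jk}$ are bounded and $\|\Xi^{jk}\|_2\leq CD^2$, so
\begin{equation}\label{eq:schur}
\|\Xi^{jk}\circ W_{(j,k)}\|_2\leq CD^2\|W_{(j,k)}\|_\#.
\end{equation}
The word $W_{(j,k)}$ is framed by the types of $J_j$ and $J_k$, and it is shorter than $W$.

In the $j$th stochastic integral, split the shorter framed word $W_{<j}=T'+T''$ optimally. For every block $b$ we have $\sum_x\|P_xW_{>j}P_b\|_{\HS}^2\leq3$. So by (\ref{eq:M1}), the integral containing $T'$ has mean square $\|\cdot\|_{\max}$ norm at most $CD^2L\,\E\|T'\|_{\max}^2$. By the It\^o isometry, the integral containing $T''$ has mean square $\|\cdot\|_2$ norm at most $CD^2\E\|T''\|_2^2$. Thus each step of the induction on $\ell$ costs a factor of at most $L^C$.
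\end{proof}

Consider now any nonempty word, with any types of rows and columns. Unless it is a single letter of the same type as both the rows and the columns, removing at most one block diagonal letter from each end leaves a framed word. We obtain the following statement in mean square.
\begin{itemize}
\item[$(*)$] The part of a word formed by its blocks $(a,b)$ with $a\neq b$ is negligible in $\|\cdot\|_\#$. Its block diagonal part with respect to $\BB_i$ is negligible in $\|\cdot\|_2$, unless the word is a single letter of type $i$. In particular, $\tau(W)$ is negligible.
\end{itemize}

Put $F=I+\sum_{j=1}^{D-1}\big(U^j+(U^\T)^j\big)$.

\begin{lem}\label{lem:cov}
The quantities $\E\|U^D\|_2^2$, $\E\|GG^\T-F\|_2^2$, and $\E\|\Lambda-I\|_2^2$ are small, and $\E\|\Xi-I\|_\#$ is negligible.
\end{lem}

\begin{proof}
For a sector scalar $s$ and $j,k\geq1$,
\begin{equation}\label{eq:reduce}
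U^js(U^\T)^k=U^{j-1}\big(K_2sK_2-\Phi(s)\big)(U^\T)^{k-1}+U^{j-1}\Phi(s)(U^\T)^{k-1},
\end{equation}
and the first term is a word. Hence $U^D(U^\T)^D$ is the sum of $\Phi^D(I)$ and $D$ words. By $(*)$ and (\ref{eq:Phi}), $\E\|U^D\|_2^2$ is small.

The sum $GG^\T=\sum_{0\leq j,k<D}U^j(I-UU^\T)(U^\T)^k$ telescopes to $F$ minus $2D-1$ terms $U^j(U^\T)^k$ with $\max(j,k)=D$. So $\|GG^\T-F\|_2\leq2D\|U^D\|_2$.

By $(*)$, the diagonal blocks of $F=K_1FK_1$ of either type are identities up to a negligible error, and the diagonal frequency blocks of $K_1U^j$ are negligible for $j\geq0$. Substituting this into the rows of $R$ and using $\sin^2\theta_b+\cos^2\theta_b=1$ shows that $\E\|\Lambda-I\|_2^2$ is small.

Finally, up to transposition and bounded block diagonal factors, the off-diagonal blocks of $\Xi$ are sums of those of $GG^\T$, $GG^\T K_1$, $K_1GG^\T K_1$, $\sum_jU^j$, and $K_1\sum_jU^j$. By (\ref{eq:reduce}), each of these operators is a sum of $O(D^3)$ words and sector scalars. Apply $(*)$ and (\ref{eq:incoh}).
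\end{proof}

The next lemma allows two further factors that may depend on the angles in any way.

\begin{lem}\label{lem:insert}
Let $(1,W,i)$ and $(i,W',1)$ be framed words. Then $\E\sup_{B,Z}|\tau(BWZW')|$ is negligible, where $B$ ranges over balanced operators and $Z$ over complex contractions of type $i$.
\end{lem}

\begin{proof}
We may assume that all letters are pure, and we use induction on the total length. For length zero we have $i=2$, and Lemma \ref{lem:mix} applies. Otherwise we expand the bilinear form $\tau(BWZW')$ as in (\ref{eq:ito}).

Covariations of two letters of the same word are negligible by (\ref{eq:schur}) and Lemma \ref{lem:word}. The covariation of the $j$th letter of $W$ with the $k$th letter of $W'$ contributes
\[
\frac1d\sum_{a,b}\Xi^{jk}_{ab}\tr(P_aT_1P_bT_2),\qquad T_1=W_{\geq j}ZW'_{\leq k},\quad T_2=W'_{>k}BW_{<j}.
\]
Since $T_1,T_2$ are contractions, the moduli of these traces and their squares both have sum $O(d)$. So the terms with $a\neq b$ contribute at most $C\|\Xi-I\|_\#$. The terms with $a=b$, if present, add up to $\tau(BW_{<j}Z'W'_{>k})$, where $Z'=\sum_a\Xi^{jk}_{aa}P_aT_1P_a$ has bounded norm. The induction hypothesis covers this expression. Each step loses a factor $CD^2$, and $O(D)$ such losses preserve negligibility.

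It remains to bound the stochastic integrals. By symmetry it is enough to consider a letter of $W$. The integrands are the bilinear forms
\[
\FF_x(B,Z)=\tau(BSJ_jP_xTZW'),\qquad S=W_{<j},\quad T=W_{>j}.
\]
Write $S=S'+S''$, where $S'$ consists of the blocks of norm at most $d^{-1/3}$. Then $\|S''\|_2\leq Cd^{1/3}\|S\|_\#$. This is trivial if $\|S\|_\#\geq d^{-1/3}/2$. Otherwise, in an optimal splitting of $S$, at least half of the norm of each large block comes from the second summand. By Lemma \ref{lem:word}, $\E\|S''\|_2^2\leq d^{-1/4}$. Split $T$ in the same way.

Let $\FF_x'$ be the form obtained by replacing $S,T$ with $S',T'$. Then
\[
|\FF_x'(B,Z)|\leq d^{-1}\|BS'P_x\|_{\HS}\|P_xT'Z\|_{\HS}\leq Cd^{-2/3}\|B\|_2\|Z\|_2.
\]
By (\ref{eq:M2}), the corresponding integral is a bilinear form with mean square norm at most $CD^2Ld^{-1/3}$.

For contractions $B,Z$, the remainder satisfies $|(\FF_x-\FF_x')(B,Z)|\leq Cd^{-1}(\|S''P_x\|_{\HS}+\|P_xT''\|_{\HS})$. The sum of the squares of these bounds has expectation at most $Cd^{-5/4}$. The supremum of a bilinear form over block diagonal contractions is at most a constant times its maximum over the $e^{O(d)}$ pairs of block diagonal sign matrices. So (\ref{eq:M1}) bounds the mean square supremum of the remaining integral by $CD^2d^{-1/4}$.
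\end{proof}

\subsection{An approximate solution}

For $v\in\HH$ put $|v|_{(i)}=\sum_{b\in\BB_i}|v_b|$ and $|v|_\infty=\max_{b\in\BB_1\cup\BB_2}|v_b|$. Choose a unit vector $n_b$ in every non-regular block uniformly, independently of each other and of the diffusion. Let $v_b^\perp$ be the component of $v_b$ orthogonal to $n_b$.

\begin{prop}\label{prop:approx}
With probability $1-o(1)$, the following statements hold.
\begin{enumerate}
\item[(P1)] There is $z^0\in\HH$ such that $\max_b|z^0_b-r_bn_b|$ is small and $z_b^0=r_bn_b$ on frozen blocks.
\item[(P2)] The quantities $\|U^D\|_2$ and $d^{-1}\sum_b|\tr(P_b\Sigma)-2r_b^2\langle n_b,\Gamma n_b\rangle|$ are small.
\item[(P3)] Let $\beta_b\in[-1,1]$ be supported on the regular time blocks and have sum zero in each sector, and let $B=\sum\beta_bt_bt_b^\T$. Then $d^{-1}\sum_b|\tr(P_b\Sigma B\Sigma)-4\beta_b|$ is small, uniformly in $\beta$.
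\item[(P4)] For all $v\in\HH$, $h>0$, and $i\in\{1,2\}$,
\[
\sum_{b\in\MM_i}\big(|v_b|-h/d\big)_+\leq20\sum_{b\in\MM_i}|v_b^\perp|+\frac{L^3}h|v|_{(3-i)}^2.
\]
\item[(P5)] With sums over the regular frequency blocks, $\sum\sin^22\theta_b\geq cd$, and $w^*=\sum\sin2\theta_b\,t_b$ satisfies $|w^*|_\infty\leq L$.
\end{enumerate}
The sums in (P2) and (P3) run over the blocks of both types.
\end{prop}

\begin{proof}
By Markov's inequality, a nonnegative quantity with small mean is small with probability $1-o(1)$.

(P1) By (\ref{eq:sde}) and (\ref{eq:dy}), $y_1-y_2=\int_{-\infty}^0e^{\Gamma t}T\,d(\mathbf w,\mathbf w')$ for a matrix $T=T(\vartheta)$ with $\|T\|\leq CD$. By (\ref{eq:VR}), $\|T\|_2\leq\|U^D\|_2+CD\|\Lambda-I\|_2$. So $\E\|T\|_2^2\leq\eta^2$ for some small $\eta>0$. Let $P=P(\vartheta)$ be the projection onto the time blocks with $\|P_bT\|_{\HS}^2>\eta$. Then $\E\operatorname{rank}P\leq2\eta d$. Split $y_1-y_2=\Delta_1+\Delta_2$ according to $T=(I-P)T+PT$. By (\ref{eq:M1}) and (\ref{eq:incoh}),
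\[
\E\max_{b\in\BB_1}|P_b\Delta_1|^2\leq CL\eta,\qquad\E\max_{b\in\BB_2}|P_b\Delta_2|^2\leq CD^2L\eta.
\]
Let $y_i'=\sum r_bn_b$, summed over the non-regular blocks of type $i$. By Hoeffding's inequality and (\ref{eq:incoh}), all blocks of $y_i'$ of type $3-i$ are small with probability $1-o(1)$. Hence the vector
\[
y_1-\Delta_1+y_1'+y_2'=y_2+\Delta_2+y_1'+y_2'
\]
has the first property in (P1). Correcting its frozen blocks changes its frequency blocks by $O(d^{-1/6})$.

(P2) By (\ref{eq:VR}) and Lemma \ref{lem:cov}, the difference between $\tr(P_b\Sigma)$ and $\tr(P_bV_iV_i^\T)$ is small on average over $b\in\BB_i$. The latter trace is $2$ on regular time blocks and $2+2\sin^2\theta_b$ on regular frequency blocks. In both cases it equals $2r_b^2\langle n_b,\Gamma n_b\rangle+O(1/d)$.

(P3) We have $K_1(I+K_1)=I+K_1$ and $K_1UK_1=U^\T$. Hence, up to an error small in $\|\cdot\|_2$, the operator $\Sigma$ equals
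\[
\tfrac12(I+K_1)F(I+K_1)=\Theta(I+K_1),\qquad\Theta=I+\sum_{j=1}^{D-1}\big((K_1K_2)^j+K_2(K_1K_2)^{j-1}\big).
\]
The operator $B$ is balanced, and $(I+K_1)B(I+K_1)=4B$. So we may replace $\Sigma B\Sigma$ by $4\Theta B\Theta^\T$. By duality, it suffices to estimate $\tau(ZWB(W')^\T)$ uniformly over contractions $Z$ of type $i$, where $W,W'$ are terms of $\Theta$. If $i=1$ and $W=W'=I$, we get the main term $4\beta_b$. If $i=1$ and exactly one of the words is empty, the trace is negligible by $(*)$. In all other cases we absorb the leading letters of type $i$ into $Z$ and apply Lemma \ref{lem:insert}.

For the last two statements we need a tail bound. Let $h_b$, $b\in\MM$, be trigonometric polynomials of bounded degree and mean zero in the angles of $b$, where the angle of an irregular block is that of $n_b$. Then
\begin{equation}\label{eq:tail}
\mathbb P\Big(\Big|\sum_bh_b\Big|>t\Big)\leq C\exp\Big(-\frac{ct^2}{D^2\sum_b\sup|h_b|^2}\Big).
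\end{equation}
Indeed, on regular blocks the contribution of each character is a stochastic integral as in (\ref{eq:ito}), with quadratic variation at most $CD^2\sum_b\sup|h_b|^2$. The irregular blocks are independent. The vector $\sin2\theta_b\,t_b$ has mean zero and $\sin^22\theta_b$ has mean $1/2$, so (P5) follows from (\ref{eq:tail}) and (\ref{eq:incoh}).

(P4) We use Maurey's empirical method, as in \cite{RV}. Fix an orthonormal basis adapted to $\BB_{3-i}$. Let $\mathcal V_j$ be the set of averages of $j$ vectors of the form $\pm\sqrt3e$ with $e$ in this basis. For $v'\in\mathcal V_j$ there are $O(d)$ level sets $\mathcal I=\{b\in\MM_i:|v_b'|\geq t\}$ with $t>0$. We have $\E\langle n_b,e\rangle^2\leq1/2$ for every $b\in\MM$ and every unit vector $e$ in $b$. By (\ref{eq:tail}) and a union bound, with probability $1-o(1)$,
\[
\sum_{b\in\mathcal I}\big\langle n_b,v_b'/|v_b'|\big\rangle^2\leq0.6|\mathcal I|
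\]
for all $j$, all $v'\in\mathcal V_j$, and all level sets with $|\mathcal I|\geq CD^2Lj$. In such a set at least a fifth of the blocks satisfy $|(v_b')^\perp|\geq|v_b'|/2$.

By homogeneity we may assume $|v|_{(3-i)}=1$. Then $v$ lies in the convex hull of $\mathcal V_1$, and $|v_b|\leq Cd^{-1/2}$ for $b\in\BB_i$. Let $0<t\leq Cd^{-1/2}$. By random sampling and Hoeffding's inequality, there is $v'\in\mathcal V_j$ with $j\leq CL/(dt^2)$ and $\max_{b\in\BB_i}|v_b-v_b'|\leq t/8$. Using the level set of $v'$ at height $7t/8$, we get
\[
\#\{b\in\MM_i:|v_b|\geq t\}\leq5\,\#\{b\in\MM_i:|v_b^\perp|\geq t/4\}+\frac{CD^2L^2}{dt^2}.
\]
For larger $t$ the left side vanishes. Integration over $t\geq h/d$ gives (P4).
\end{proof}

\subsection{An exact solution}

Fix an outcome satisfying (P1)--(P5). Let $\HH_0$ be the space of vectors vanishing on the frozen blocks. For $z\in z^0+\HH_0$ define
\[
\Pi(z)=\big(|z_b|^2-r_b^2\big)_{b\in\MM},\qquad\mathcal K_z=\{w\in\HH_0:\langle z_b,w\rangle=0\text{ for all }b\in\MM\}.
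\]
Let $\mathbf e\in\mathbb R^\MM$ equal $1$ on $\MM_1$ and $-1$ on $\MM_2$. By the identity in (\ref{eq:system}), $\Pi(z)\perp\mathbf e$. The next lemma says that any other combination of the equations can be decreased either to first order or to second order.

\begin{lem}\label{lem:key}
Let $z\in z^0+\HH_0$, let $\nu\in\mathbb R^\MM$ satisfy $\nu\perp\mathbf e$ and $\sum|\nu_b|=1$, and put $H=\sum\nu_bP_b$. Suppose that, for a small $\delta$,
\[
|z-z^0|_\infty\leq\delta,\qquad|\langle Hz,w\rangle|\leq\delta|w|_\infty\quad(w\in\HH_0).
\]
Then there is a positive semidefinite contraction $Q$ with range in $\mathcal K_z$ such that $\tr(HQ)\leq-L^{-3}$.
\end{lem}

\begin{proof}
\textit{Step 1: $\nu$ is spread out.} Write $H=H_1+H_2$ according to the types of the blocks. By duality, $Hz=u_0+u_1+u_2$, where $u_0\perp\HH_0$ and $|u_1|_{(1)}+|u_2|_{(2)}\leq\delta$. Put
\[
v=H_2z-u_2=u_0+u_1-H_1z.
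\]
The first expression gives $|v|_{(2)}\leq C$, so every frozen block of $v$ is $O(d^{-1/2})$. The second expression then shows that $|u_0|_{(1)}$ is small and $|v|_{(1)}\leq C$. By (P1), the two expressions also show that $\sum_{b\in\MM}|v_b^\perp|$ is small. By (P4), for every $h>0$ the sum $\sum_b(|\nu_b|-Ch/d)_+$ exceeds $CL^3/h$ by at most a small quantity. We deduce:
\begin{itemize}
\item[$(**)$] if $|a_b|\leq L^C$ and $d^{-1}\sum|a_b|\leq\eta$ with $\eta$ small, then $\sum|\nu_ba_b|$ is small.
\end{itemize}
To see this, take $h=\eta^{-1/2}$. In particular, $\nu$ has small mass on the irregular blocks.

\textit{Step 2: $\nu$ varies within a sector.} Let $s_f,s_g=O(1/d)$ be the averages of $\nu$ over the regular time blocks of the two sectors. Put $s=(s_f,s_g)$, let $s_b$ be the value of $s$ on a time block $b$, and let $\rho=\sum|\nu_b-s_b|$, summed over the regular time blocks. We claim that $\rho\geq cL^{-2}$.

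Let $\rho'$ be $\rho$ plus a small positive quantity that dominates all the small errors in this step. The vector
\[
v'=(s+H_2)z-u_2=u_0+u_1+(s-H_1)z
\]
satisfies $|v'|_{(1)}\leq C\rho'$. So $|\langle v',w^*\rangle|\leq CL\rho'$ by (P5). On the other hand, up to a small error,
\[
\langle v',w^*\rangle=\frac{s_g-s_f}{\sqrt2}\sum_b\sin^22\theta_b.
\]
Thus $d|s_f-s_g|\leq CL\rho'$, and hence $\sum_{b\in\MM_2}|(v_b')^\perp|\leq CL\rho'$. Now (P4) with $h=L^2\rho'$ gives $|v'|_{(2)}\leq CL^2\rho'$. It follows that $\sum_{b\in\MM_2}|\nu_b+s_f|$ and $\sum_{b\in\MM_1}|\nu_b-s_f|$ are at most $CL^2\rho'$. Since $\nu\perp\mathbf e$, we have $|s_f||\MM|\leq\sum_b|\nu_b-s_f\mathbf e_b|$. Therefore $1\leq2\sum_b|\nu_b-s_f\mathbf e_b|\leq CL^2\rho'$, which proves the claim.

\textit{Step 3: a covariance with negative trace.} On the regular time blocks, subtract from $\operatorname{sgn}(\nu_b-s_b)$ its average over the sector, and divide by two. The resulting $\beta$ is admissible in (P3), and $\sum\nu_b\beta_b=\rho/2$. With $B$ as in (P3) and $\lambda=2D^2$, put
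\[
Q_0=\frac1{2\lambda}\,\sigma\Big(I-\frac1\lambda\sigma^\T B\sigma\Big)\sigma^\T=\frac\Sigma{2\lambda}-\frac{\Sigma B\Sigma}{2\lambda^2}.
\]
This is a positive semidefinite contraction. By (P1), (P2), and $(**)$, $\tr(H\Sigma)$ differs by a small quantity from $2\langle Hz,\Gamma z\rangle=2\langle u_0+u_1+u_2,\Gamma z\rangle$, which is itself small. By (P3) and $(**)$, $\tr(H\Sigma B\Sigma)-2\rho$ is small. Hence $\tr(HQ_0)+\rho/\lambda^2$ is small, and $\tr(HQ_0)\leq-2L^{-3}$.

\textit{Step 4: projection onto $\mathcal K_z$.} Let $\NN=(\NN_1\ \NN_2)$ be the matrix with columns $n_b$, $b\in\BB_1\cup\BB_2$. Both $\NN_i$ are isometries, and $K_i\NN_i=-\NN_i$. Since $\NN_i^\T V_i=0$, (\ref{eq:VR}) gives $\|\NN^\T\sigma\|_2\leq\|U^D\|_2$.

Suppose that $a=(a_1,a_2)$ satisfies $|\NN a|\leq|a|/(8D)$, and let $u=\NN_1a_1$. Then $|u|\geq|a|/2$ and
\[
|Uu-u|=|(I+K_2)\NN a|\leq|u|/(2D),
\]
so $|U^Du|\geq|u|/2$. Consequently, a subspace of such vectors $a$ has dimension at most $4\|U^D\|_{\HS}^2$.

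Obtain $\NN_z$ from $\NN$ by replacing $n_b$ with $z_b/|z_b|$ for all $b\in\MM$. Then $\|\NN_z-\NN\|$ is small, so $\NN_z$ has at most $4\|U^D\|_{\HS}^2$ singular values below $1/(16D)$. Let $P$ be the projection onto $\mathcal K_z=\ker\NN_z^\T$. Splitting the range of $\NN_z$ at this threshold, we get
\[
\|(I-P)\sigma\|_2\leq16D\|\NN_z^\T\sigma\|_2+2\|\sigma\|\,\|U^D\|_2,
\]
which is small. Put $Q=PQ_0P$. Then $\|Q-Q_0\|_2$ is small, and $\tr(H(Q-Q_0))$ is small by $(**)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fg}]
Let $p$ be an even integer in $[L,L+2]$. Put $\Psi(w)=\big(\sum_e\langle w,e\rangle^p\big)^{2/p}$, where $e$ runs over two orthonormal bases adapted to $\BB_1$ and $\BB_2$. Then $c|w|_\infty^2\leq\Psi(w)\leq C|w|_\infty^2$. Let $z$ minimize
\[
\|\Pi(z)\|_{\ell_p}+L^{-10}\Psi(z-z^0)
\]
on $z^0+\HH_0$. The value at $z^0$ is small by (P1), so $|z-z^0|_\infty$ is small.

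Suppose that $\Pi(z)\neq0$. Write the projection onto $\mathbf e^\perp$ of the gradient of the $\ell_p$ norm at $\Pi(z)$ as $\mu\nu$, where $\mu\geq0$ and $\sum|\nu_b|=1$. Its inner product with $\Pi(z)$ equals $\|\Pi(z)\|_{\ell_p}$, so $\mu\geq1$. With $H=\sum\nu_bP_b$, the first-order condition gives
\[
|\langle Hz,w\rangle|\leq C|z-z^0|_\infty|w|_\infty\qquad(w\in\HH_0).
\]
Thus Lemma \ref{lem:key} applies and provides $Q$.

For $w\in\mathcal K_z$ we have $\Pi(z\pm tw)=\Pi(z)+t^2(|w_b|^2)_{b\in\MM}$. Average the objective over the two signs, apply (\ref{eq:smooth}) to $\Psi$, and let $t\to0$. Minimality gives
\[
\langle Hw,w\rangle\geq-L^{-10}p\,\Psi(w).
\]
Now take $w$ to be a centered Gaussian vector with covariance $Q$. Then $\E\Psi(w)\leq(Cd\,p^{p/2})^{2/p}\leq Cp$, so $\tr(HQ)\geq-CL^{-8}$. This contradicts $\tr(HQ)\leq-L^{-3}$. Hence $\Pi(z)=0$, and $z$ solves (\ref{eq:system}).
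\end{proof}

\section{Discussion}\label{sect:discuss}

The natural complete statement would be that, for each $|k|<2$, an $(N,k)$-pair exists for every sufficiently large even $N$. We have not proved this. For $k=0$, Theorem \ref{thm:orders} misses a set of density zero that includes the numbers $2q$ with $q$ prime. For $k\neq0$, all our orders are divisible by 4. In these remaining cases one could look for $X$ and $Y$ both in the 2-circulant form of Case I. That system has as many equations as unknowns, so the strict inequality after (\ref{eq:Phi}), on which our method rests, is not available.

The thresholds in Theorems \ref{thm:orders} and \ref{thm:range} are not computed, and the proof makes them enormous. The argument also yields $d\times2d$ ETFs for all large $d$ through Case I, but it does not reach the range $d\leq165$ of \cite{IJM}, and so it does not settle the conjecture of Fallon and Iverson. It would be interesting to have explicit solutions in Case II.

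\end{document}
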